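# Reflectionless Scattering from Higher Symmetries: Solitons, Multi-Solitons, and a Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koller, Hwang, and Olshanii conjectured, on the evidence of four examples, that an integrable PDE linearized around a stationary soliton scatters without reflection. We prove this for local equations whose symmetries distinguish the scattering channels, using neither a Lax pair nor a formula for the soliton. The result extends to multi-solitons, uniformly in time, with a factorized transmission amplitude and a differential intertwiner to the free problem. It also extends to every nonresonant order in the wave amplitude. Two contrasting cases mark its limits. The unrestricted conjecture is false: the soliton of an integrable nonlocal Schrödinger equation reflects with probability $1/(1+k^2)$. Conversely, a Klein–Gordon kink that is transparent through second order must be the sine-Gordon kink.

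## Introduction

Small waves cross the bright soliton of the nonlinear Schrödinger (NLS) equation without reflection [1]. Koller, Hwang, and Olshanii [2] exhibited the same behavior in the sine-Gordon, Korteweg–de Vries (KdV), and Liouville equations, and conjectured that it is a general consequence of integrability. They left open the case of other equations, the case of multi-solitons, and the status of the non-integrable $\phi^4$ model, whose kink is also transparent.

For a particular equation with a Lax pair, the linearization can be solved by squared eigenfunctions [3]. The general argument below builds on three other classical ideas:

- Higher conserved charges restrict scattering [4].
- Multi-solitons are stationary points of higher flows [5].
- Commuting differential operators satisfy an algebraic relation, which for scalar operators with a rational spectral curve yields an intertwiner [6].

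Beyond linear order, Forgács, Lukács, and Romańczukiewicz [7] computed the second harmonic for the $\phi^4$ and sine-Gordon kinks, and noted that an explicit solution makes the latter transparent at all orders. The closest work is by Fring [8]. He used a commuting symmetry of the Bullough–Dodd model to explain why its shape mode radiates no second or third harmonic. We know of no earlier theorem covering general equations, multi-soliton backgrounds, and all orders, nor of the converse proved here.

We start with the NLS equation, where the mechanism is easiest to see, and then prove the general results (Theorems 1–4). After revisiting the other examples of [2], we give the counterexample and the converse (Theorem 5).

## Linearization of the attractive NLS equation

In a rotating frame the equation is
$$u_t=K[u]=i(u_{xx}-u+2|u|^2u),$$
with the soliton $\bar u=\operatorname{sech}x$. The flow
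$$Q[u]=u_{xxx}+6|u|^2u_x-u_x$$
commutes with $K$ and vanishes on $\bar u$. The linearizations of $K$ and $Q$ at $\bar u$ therefore commute.

At frequency $1+k^2$, the linearized equation has four solutions. Far from the soliton they behave as $e^{px}$, with $p=\pm ik$ or $p=\pm\sqrt{2+k^2}$. The linearization of $Q$ multiplies them by $p^3-p$, that is, by
$$\mp ik(1+k^2),\qquad \pm(1+k^2)\sqrt{2+k^2}.$$
For real $k\neq0$ these four numbers are distinct. A joint eigenfunction thus cannot contain both an incident and a reflected wave. We now turn this observation into a general proof.

## Emergence of reflectionless scattering

Let $u(x,t)\in\mathbb R^N$. A *flow* is a smooth function $P[u]$ of a finite jet $(u,u_x,u_{xx},\dots)$, with no explicit dependence on $x$ or $t$. Its linearization is $P'[u]$. Two flows *commute* if
$$P'[u]\,Q[u]=Q'[u]\,P[u].\tag{1}$$
A *symmetry* of $u_t=K[u]$ is a flow that commutes with $K$.

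A *vacuum* is a constant solution. To include kinks we allow finitely many vacua, provided that each flow has the same linearization at all of them. For a smooth solution $\bar u$, let $\eta(x,t)$ be the distance of its jet from the nearest vacuum, with the jet truncated at a sufficiently high order. We call $\bar u$ *localized* if, at every order of truncation,

- the jet is bounded;
- $\eta\to0$ as $|x|\to\infty$, locally uniformly in $t$;
- $\sup_t\int\eta\,dx<\infty$.

Hats denote linearizations at $\bar u$, and the subscript $0$ denotes the vacuum. The linearized equation is $\hat D\psi=0$, where $\hat D=\partial_t-\hat K$.

A flow $P$ is *normal* if its derivative with respect to the highest derivative $u^{(n)}$, $n\ge1$, is an invertible matrix. We then write $\Psi[\psi]=(\psi,\psi_x,\dots,\psi^{(n-1)})$. We also call normal the wave equations $P=(\pi,f[\phi])$, with $u=(\phi,\pi)$ and $f$ of this kind. For these, $\Psi$ lists derivatives of the $\phi$-component only.

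In both cases, repeated elimination of highest derivatives puts any linear differential expression in $\psi$ in the form
$$\sum_j c_j\,\Psi[\hat P^j\psi].\tag{2}$$
The equation $\hat P\psi=a\psi$ is equivalent to a system $\Psi_x=U\Psi$, and on its solutions
$$\Psi[\hat Q\psi]=V\Psi,\qquad \Psi[\hat K\psi]=M\Psi .$$
The matrices $U,V,M$ are polynomial in $a$ and smooth in the jet of $\bar u$. Define
$$F(a,b)=\det\bigl(b-V_0(a)\bigr).$$
This polynomial depends only on the vacuum dispersion relations.

**Standing assumption.** The solution $\bar u$ is localized, $P$ and $Q$ are mutually commuting symmetries, $P$ is normal, and $P[\bar u]=Q[\bar u]=0$.

For a stationary soliton of a normal equation we take $P=K$, so only one higher symmetry is needed.

**Lemma.** *The operators $\hat P,\hat Q,\hat D$ commute with each other. Moreover, $\det(b-V)=F(a,b)$ for all $x,t$, and $F(\hat P,\hat Q)=0$.*

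*Proof.* Linearize (1) at $\bar u$. The terms with second derivatives of the flows contain $P[\bar u]$ or $Q[\bar u]$ and vanish, so $[\hat P,\hat Q]=0$. For the pair $(P,K)$ one such term survives, namely $P''[\bar u](K[\bar u],\cdot)=\partial_t\hat P$. This gives $[\hat D,\hat P]=0$, and likewise $[\hat D,\hat Q]=0$.

Since $\hat Q$ preserves $\ker(\hat P-a)$, the matrices $V$ at different $x$ are similar. Letting $x\to\infty$ identifies their characteristic polynomial as $F$.

By Cayley–Hamilton, $F(\hat P,\hat Q)$ annihilates every eigenfunction of $\hat P$. In the form (2), this says that $\sum_j c_ja^j=0$ for all $a$, so the operator vanishes. ∎

Consider a plane wave $e^{px+\sigma t}v$ that solves the vacuum linearized equation and is a joint eigenfunction of $\hat P_0,\hat Q_0$ with eigenvalues $(a,b)$. We call it *separated* if $b$ is a simple root of $F(a,\cdot)$. Write its list of derivatives as $e^{px+\sigma t}\Psi_0$, and let $\Pi_0$ be the spectral projection of $V_0$ onto $\Psi_0$.

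**Theorem 1.** *For every separated wave there is a nonzero solution $\psi$ of $\hat D\psi=0$, unique up to a factor, with $\hat P\psi=a\psi$ and $\hat Q\psi=b\psi$. It has the following properties.*

*(i) The vector $Z=e^{-px-\sigma t}\Psi[\psi]$ satisfies, on the whole $(x,t)$-plane,*
$$|Z_x|+|Z_t|+|Z-\Pi_0Z|\le C\eta\,|Z|.\tag{3}$$

*(ii) After normalization, $|Z|$ is bounded above and below on the whole plane, and*
$$e^{-px-\sigma t}\psi\to v\quad(x\to-\infty),\qquad e^{-px-\sigma t}\psi\to Tv\quad(x\to+\infty),$$
*with $T\ne0$ independent of $t$.*

*(iii) If $\bar u$ splits into solitons $\bar u_1,\dots,\bar u_s$ along a sequence of times, then $T=T_1\cdots T_s$, where $T_j$ is the amplitude for $\bar u_j$.*

Splitting means that $\bar u$ converges locally, with its derivatives, to $\bar u_j$ around centers whose separations diverge. In addition, the integral of $\eta$ outside the $\rho$-neighborhoods of the centers must tend to zero as $\rho\to\infty$, uniformly along the sequence.

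By (3), $\psi$ is a single plane wave wherever the background is near the vacuum. No reflected wave appears at infinity or between the solitons.

*Proof.* By the Lemma, $b$ is a simple eigenvalue of $V$ at every point. Its projection is
$$\Pi=h(V),\qquad h(y)=\frac{F(a,y)}{(y-b)\,\partial_bF(a,b)},$$
which is a smooth function of the jet of $\bar u$.

The joint eigenfunctions at each time thus form a line. Choose a nonzero element $\varphi(\cdot,t)$ of this line, smoothly in $t$. By the Lemma, $\hat D\varphi$ lies in the same line, so $\hat D\varphi=\gamma(t)\varphi$. Then $\psi=e^{-\int\gamma\,dt}\varphi$ is the required solution, and it is unique up to a constant.

Since $Z=\Pi Z$, we have
$$Z_x=(U-p)\Pi Z,\qquad Z_t=(M-\sigma)\Pi Z.\tag{4}$$
The matrices $(U-p)\Pi$, $(M-\sigma)\Pi$, and $\Pi-\Pi_0$ are smooth in the jet and vanish at the vacuum. They are therefore $O(\eta)$, which proves (3).

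Because $\eta$ is integrable in $x$, Gronwall's inequality gives nonzero limits $Z(\pm\infty,t)=c_\pm(t)\Psi_0$. The bound on $Z_t$, with $\eta\to0$ locally uniformly in $t$, shows that $c_\pm$ are constant. Set $c_-=1$ and $T=c_+$. The uniform bounds on $|Z|$ follow from $\sup_t\int\eta\,dx<\infty$.

For (iii), each limiting profile $\bar u_j$ is again annihilated by $P$ and $Q$. Its transfer matrix for the first equation in (4) therefore maps $\Psi_0$ to $T_j\Psi_0$. Outside the $\rho$-neighborhoods, the coefficient of that equation is small in $L^1$. Hence the full transfer matrix converges to the ordered product of the individual ones. ∎

Suppose that $P=K$ and that $V_0(a)$ has simple spectrum. The solutions in Theorem 1 then form a basis at that frequency, and the scattering matrix is diagonal. There is neither reflection nor conversion between channels. In particular, the preceding section is now a proof for the NLS soliton at every real $k\neq0$.

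## Linearization around multi-solitons

We next show that an integrable hierarchy supplies $P$ and $Q$ automatically. Consider infinitely many real-analytic, mutually commuting symmetries
$$P_n=\Lambda_nu^{(n)}+\text{terms with fewer derivatives},$$
with constant invertible matrices $\Lambda_n$. Assume that $K$ has the same form, with order at least two. By (1), the $\Lambda_n$ commute.

We call the hierarchy *regular* if there are coprime orders $n,m$, both arbitrarily large, for which the numbers
$$\mu_i^{\,n}/\lambda_i^{\,m},\qquad i=1,\dots,N,\tag{5}$$
are distinct. Here $(\lambda_i,\mu_i)$ are the joint eigenvalues of $\Lambda_n$ and $\Lambda_m$.

For a scalar equation this only asks for large coprime orders. For NLS-type hierarchies, take $n$ even and $m$ odd. Then $\lambda_i=\pm i$ and $\mu_i=1$, up to real factors, and the condition holds.

By a *multi-soliton* we mean a localized solution, analytic in $x$, that for large $x$ is a convergent power series in finitely many exponentials $e^{-\kappa_jx+\sigma_jt}$ with $\operatorname{Re}\kappa_j>0$. This includes the usual nonsingular Hirota solutions and breathers.

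**Theorem 2.** *Let $\bar u$ be a multi-soliton or a localized traveling wave of an equation with a regular hierarchy. Then there are $P,Q$ satisfying the standing assumption such that, for all but finitely many $p\in\mathbb C$, the polarizations $v$ of the separated waves $e^{px+\sigma t}v$ span $\mathbb C^N$.*

Theorem 1 thus applies at all but finitely many wave numbers. Any reflection coefficient that is continuous in the energy vanishes identically.

*Proof.* We first show that the functions $P_n[\bar u]$ span a finite-dimensional space. By (1), each solves $\hat Dw=0$. For a traveling wave of speed $c$, each lies in the kernel of the normal operator $\hat K+c\,\partial_x$, and that kernel is finite-dimensional.

For a multi-soliton, each is a series in exponentials $e^{-\kappa x+\sigma t}$, where $(\kappa,\sigma)=\sum_j\alpha_j(\kappa_j,\sigma_j)$ and $\alpha_j\in\mathbb N_0$. In a nonzero series solution of $\hat Dw=0$, take a nonzero term with the least $\operatorname{Re}\kappa$. It must solve the vacuum equation, so
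$$\det\bigl(\sigma-K_0(-\kappa)\bigr)=0,$$
where $K_0(p)$ is the symbol of $\hat K_0$.

Only finitely many exponents satisfy this condition. Indeed, $|\sigma|\le C|\alpha|$ and $|\kappa|\ge c|\alpha|$, while $K_0$ has degree at least two and an invertible leading coefficient. A series solution whose coefficients vanish at these exponents is zero for large $x$, and hence everywhere by analyticity. This proves the claim.

Consequently, for all large $n$, some combination $P_n-\sum_{j<n}c_jP_j$ annihilates $\bar u$. Let $P$ and $Q$ be two such combinations, of coprime orders $n,m$ for which the numbers (5) are distinct.

Put $a=z^n$ and rescale $\Psi$ to $(\psi,\psi_x/z,\dots,\psi^{(n-1)}/z^{n-1})$. Since the leading coefficients are constant, for large $|z|$ we have
$$\begin{aligned}U_0&=O(z),& U-U_0&=O(\eta),\\ V_0&=z^m\bigl(J+O(z^{-1})\bigr),& V-V_0&=O(\eta z^{m-1}).\end{aligned}\tag{6}$$
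Here $J$ is the matrix of $\Lambda_m\partial_x^m$ on the solutions of $\Lambda_n\psi^{(n)}=\psi$. Its eigenvalues are $\mu_i\zeta^m$, with $\lambda_i\zeta^n=1$. For fixed $i$ they are distinct by coprimality. For different $i$ they are distinct because their $n$th powers are the numbers (5).

The discriminant of $F(a,\cdot)$ is therefore a nonzero polynomial in $a$. Each of its zeros comes from only finitely many $p$.

Finally, the pairs $(\lambda_i,\mu_i)$ are distinct. Some combination $p^{-n}P_0(p)+\gamma p^{-m}Q_0(p)$ of the symbols thus has simple spectrum for large $p$, and hence for all but finitely many $p$. Its eigenvectors are common to the commuting matrices $P_0(p),Q_0(p),K_0(p)$. ∎

In [2], an intertwiner was found separately for each example. In the present setting one always exists.

**Theorem 3.** *Under the hypotheses of Theorem 2, there is a differential operator $\hat{\mathcal A}$ in $x$ such that*
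$$(\partial_t-\hat K)\,\hat{\mathcal A}=\hat{\mathcal A}\,(\partial_t-\hat K_0).\tag{7}$$
*Its coefficients are smooth in $(x,t)$ and have time-independent limits as $x\to\pm\infty$. For all but finitely many $p$, it maps each separated wave to a nonzero multiple of the solution in Theorem 1. In particular, for a scalar equation $T$ is a rational function of $p$.*

*Proof.* When $V_0(a)$ has simple spectrum, its eigenvectors $\Psi_0^{(i)}$ are also eigenvectors of $U_0$ and $M_0$, so they are separated waves. Define a matrix $G(x,t,a)$ by $G\Psi_0^{(i)}=Z^{(i)}(x,t)$, using the normalization of Theorem 1.

Work first in the rescaled basis. By (6) and the simplicity of the spectrum of $J$, we have $\Pi-\Pi_0=O(\eta/z)$. Hence
$$(U-p)\Pi=(U-U_0)\Pi+(U_0-p)(\Pi-\Pi_0)=O(\eta),$$
uniformly for large $|a|$. By (4), the lengths of the $Z^{(i)}$ are uniformly comparable to those of the $\Psi_0^{(i)}$. Their directions are uniformly independent, being close to the eigendirections of $J$. Thus $G$ and $G^{-1}$ are bounded. In the original basis they grow at most polynomially in $a$.

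The matrices $V(0,0,a)$ and $V_0(a)$ have the same squarefree characteristic polynomial, so they are similar over $\mathbb C(a)$. Clearing denominators gives a polynomial matrix $G_*(a)$ with $\det G_*\not\equiv0$ and $V(0,0,a)G_*=G_*V_0$.

The matrix $S=G(0,0,a)^{-1}G_*$ commutes with $V_0$, so it is diagonal in the basis of waves. Therefore
$$GS=\Phi(x,t,a)\,G_*(a)\,e^{-U_0x-M_0t},$$
where $\Phi$ is obtained by integrating $\Psi_t=M\Psi$ and then $\Psi_x=U\Psi$ from the origin.

The right side is entire in $a$, and the left side grows at most polynomially. By Liouville's theorem, $GS=\sum_jG_j(x,t)a^j$ is a polynomial of bounded degree. Its coefficients have time-independent limits as $x\to\pm\infty$, because $GS$ does for every large $a$.

Let $\hat{\mathcal A}\psi$ be the first $N$ components of $\sum_jG_j\Psi[\hat P_0^{\,j}\psi]$. This operator acts on plane waves as claimed. The difference of the two sides of (7) is an operator in $x$ alone. It annihilates $e^{px}v$ for all $v$ and all but finitely many $p$, so it is zero. ∎

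## Emergence of transparency at higher orders

A transparent soliton could still radiate through the nonlinearity, at harmonics or at sums of the incident frequencies. The same symmetries prevent this.

Return to the standing assumption. Let $\psi_1,\dots,\psi_r$ be solutions from Theorem 1, with data $a_j,b_j,p_j,\sigma_j,T_j$. Let $I\subset\mathbb N_0^r$ be a set of multi-indices that contains the unit vectors and is closed under decreasing any entry. We call $I$ *nonresonant* if
$$F(\alpha\cdot a,\ \alpha\cdot b)\neq0\qquad\text{for all }\alpha\in I\text{ with }|\alpha|\ge2 .$$

**Theorem 4.** *If $I$ is nonresonant, there is a formal series*
$$u=\bar u+\sum_j\varepsilon_j\psi_j+\sum_{\alpha\in I,\ |\alpha|\ge2}\varepsilon^\alpha u_\alpha$$
*that solves $u_t=K[u]$ at every order in $I$. Each $u_\alpha$ is a polynomial in the $\Psi[\psi_j]$, homogeneous of degree $\alpha_j$ in the $j$th, with coefficients that are smooth functions of the jet of $\bar u$. Consequently,*
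$$e^{-\alpha\cdot(px+\sigma t)}u_\alpha\to\begin{cases}w_\alpha^-,&x\to-\infty,\\ T^\alpha w_\alpha^+,&x\to+\infty,\end{cases}$$
*where the constants $w_\alpha^\pm$ are the coefficients of the same expansion around the vacuum at that end.*

The far field thus contains only the forced oscillations that would be present without the soliton. The soliton's entire effect is the substitution $\varepsilon_j\to T_j\varepsilon_j$.

*Proof.* Let $X=\sum_j a_j\varepsilon_j\partial_{\varepsilon_j}$ and $Y=\sum_j b_j\varepsilon_j\partial_{\varepsilon_j}$, and define
$$E_P=Xu-P[u],\qquad E_Q=Yu-Q[u],\qquad E_K=u_t-K[u].$$
By (1), every formal series satisfies
$$(Y-Q'[u])E_P=(X-P'[u])E_Q,\tag{8}$$
$$(X-P'[u])E_K=(\partial_t-K'[u])E_P,\tag{9}$$
as well as (9) with $(X,P)$ replaced by $(Y,Q)$. All three errors vanish at orders zero and one.

Fix $\alpha\in I$ with $|\alpha|\ge2$. Expand $F$ around $(\alpha\cdot a,\alpha\cdot b)$, where it is nonzero, and use $F(\hat P,\hat Q)=0$. This gives polynomials $\hat B_1,\hat B_2$ in $\hat P,\hat Q$ such that
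$$\hat B_1(\alpha\cdot a-\hat P)+\hat B_2(\alpha\cdot b-\hat Q)=1.\tag{10}$$

Suppose that $E_P$ and $E_Q$ vanish at all orders below $\alpha$. Let $e_P,e_Q$ be their coefficients of $\varepsilon^\alpha$, computed with $u_\alpha=0$. Identity (8) gives
$$(\alpha\cdot b-\hat Q)e_P=(\alpha\cdot a-\hat P)e_Q .$$
Set $u_\alpha=-\hat B_1e_P-\hat B_2e_Q$. By (10),
$$(\alpha\cdot a-\hat P)u_\alpha=-e_P,\qquad(\alpha\cdot b-\hat Q)u_\alpha=-e_Q,$$
so both errors now vanish at order $\alpha$. The construction uses only differentiation and multiplication, so by induction $u_\alpha$ has the stated form.

Suppose that $E_K$ had a nonzero coefficient with a minimal index $\alpha\in I$. By (9) and its analogue, this coefficient would be annihilated by both $\alpha\cdot a-\hat P$ and $\alpha\cdot b-\hat Q$, contradicting (10). The limits follow from Theorem 1(ii). ∎

## Linearization of the sine-Gordon, KdV, and Liouville equations

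Write $\partial_\pm=(\partial_t\pm\partial_x)/2$. For $\phi_{tt}-\phi_{xx}+\sin\phi=0$, the expression
$$q=\phi_{+++}+\tfrac12\phi_+^3-\tfrac14\phi_+$$
defines a symmetry $Q=(q,q_t)$, once higher time derivatives are eliminated by the equation. On the kink $4\arctan e^x$ we have $\phi_+=\operatorname{sech}x$, and so $q=0$.

A wave $e^{i(kx-\omega t)}$, with $y=k-\omega$, has
$$a=\tfrac i2(y+y^{-1}),\qquad b=-\tfrac14y^2a.\tag{11}$$
The two waves of a given frequency correspond to $y$ and $1/y$, so they are separated for every real $k\ne0$. The ratio $b/a$ determines $a$ up to sign, so no harmonic $(na,nb)$ with $n\ge2$ lies on the curve $F=0$. Theorem 4 therefore applies to every harmonic.

The KdV hierarchy is regular. So are the modified KdV, Sawada–Kotera, Kaup–Kupershmidt, NLS, and derivative NLS hierarchies. Theorems 2 and 3 cover their multi-solitons.

For Liouville's equation $\phi_{xx}-\phi_{tt}=e^{-\phi}$, the symmetry
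$$q=\phi_{+++}-\tfrac12\phi_+^3+\tfrac12\phi_+$$
vanishes on $\bar\phi=-\ln(2\operatorname{sech}^2x)$. This background is unbounded. However, the proof of Theorem 1 uses only the convergence of the coefficients of the linearizations, and these converge exponentially to the same limits at both ends. The two waves of frequency $\omega\neq0$ have $b=0$ and $b=i\omega(1+\omega^2)$, so they are separated.

## Linearization of a nonlocal NLS equation

Integrability alone does not imply transparency. Yang [9] introduced the equation
$$iu_t+u_{xx}+2\bigl(|u(x,t)|^2+|u(-x,t)|^2\bigr)u=0.\tag{12}$$
It describes Manakov fields whose two components are mirror images, and it has a Lax pair. Its one-soliton solution is stationary: $\bar u=2^{-1/2}e^{it}\operatorname{sech}x$.

**Proposition.** *The soliton of (12) reflects a wave of real wave number $k\neq0$ with probability $1/(1+k^2)$.*

*Proof.* Put $u=\bar u+e^{it}w$. The even and odd parts of $w$ decouple:
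$$\begin{aligned}iw_t+w_{xx}-w+\operatorname{sech}^2\!x\,(4w+2w^*)&=0&&\text{(even)},\\ iw_t+w_{xx}-w+2\operatorname{sech}^2\!x\;w&=0&&\text{(odd)}.\end{aligned}$$
Write $w=f e^{-i(1+k^2)t}+\tilde f^{\,*}e^{i(1+k^2)t}$. Substitution shows that these two equations are solved, respectively, by
$$(f_2,\tilde f_2)=\bigl((k+i\tanh x)^2,\ \operatorname{sech}^2x\bigr)e^{ikx},\qquad (f_1,\tilde f_1)=(k+i\tanh x,\ 0)\,e^{ikx}.$$
Symmetrize the first solution, antisymmetrize the second, and combine them:
$$f=\frac{f_2(x)+f_2(-x)}{2(k-i)^2}+\frac{f_1(x)-f_1(-x)}{2(k-i)} .$$
The corresponding $\tilde f$ decays at both ends. With $\tau=(k+i)/(k-i)$,
$$f\sim\begin{cases}e^{ikx}+\tfrac12(\tau^2-\tau)e^{-ikx},&x\to-\infty,\\ \tfrac12(\tau^2+\tau)e^{ikx},&x\to+\infty.\end{cases}$$
The reflection probability is $|\tau-1|^2/4=1/(1+k^2)$. ∎

Locality is therefore essential. Normality cannot simply be dropped either. In the local, integrable Yajima–Oikawa system [10],
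$$iE_t+E_{xx}=nE,\qquad n_t=(|E|^2)_x,$$
every localized profile $(E,n)=(0,n(x))$ is stationary. Its linearization contains a Schrödinger equation with an arbitrary potential.

## Linearization of $\phi^4$ and other Klein–Gordon models

The $\phi^4$ kink is one of many reflectionless kinks of non-integrable equations [11]. We now show that none of them remains transparent at the next order.

Consider $\phi_{tt}-\phi_{xx}+W'(\phi)=0$ with smooth $W$. Assume that
$$W(\phi_\pm)=W'(\phi_\pm)=0,\qquad W''(\phi_\pm)=1,\qquad W>0\ \text{ on }(\phi_-,\phi_+).$$
Equal masses entail no loss, since unequal masses cause total reflection between the two thresholds.

Let $H$ be the kink, and put
$$L=-\partial_x^2+W''(H),\qquad g=W'''(H).$$
As $x\to\pm\infty$, we have $W''(H)=1+O(e^{-|x|})$ and $g=g_\pm+O(e^{-|x|})$.

Suppose that $L$ is reflectionless. It then has solutions $\psi_k=e^{ikx}\mu_k(x)$ with frequency $\omega_k=\sqrt{1+k^2}$, where $\mu_k(+\infty)=1$ and $\mu_k(-\infty)$ exists. Two such waves drive a second-order response at the frequency $\Omega=\omega_{k_1}-\omega_{k_2}$:
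$$(L-\Omega^2)\chi=-g\,\psi_{k_1}\psi_{k_2}^*.\tag{13}$$
We call the kink *transparent through second order* if, in addition, for a dense set of pairs $k_1,k_2>0$, equation (13) has a solution with no free radiation. This means that $e^{-i(k_1-k_2)x}\chi$ converges at both ends.

**Theorem 5.** *The kink is transparent through second order if and only if*
$$W(\phi)=\frac{1-\cos\beta(\phi-\phi_-)}{\beta^2}\quad\text{on }[\phi_-,\phi_+],\qquad\beta=\frac{2\pi}{\phi_+-\phi_-}.$$

The proof takes a high-energy limit, a device used for vacuum amplitudes in [12]. We use the following standard facts about exponentially decaying potentials [13]:

- The Jost solutions $f_\pm$ are analytic for $\operatorname{Im}k>0$ and continuous up to the real axis.
- Each $e^{\mp ikx}f_\pm$ is bounded on half-lines extending to $\pm\infty$, uniformly for $\operatorname{Im}k\ge0$.
- There are finitely many eigenvalues, all simple.
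- In the reflectionless case, the transmission coefficient $T(k)$ is a finite Blaschke product.

*Proof.* For sine-Gordon, the curve (11) is not a line, so sums of two of its points fill an open subset of $\mathbb C^2$. Thus $F(a_1+a_2,b_1+b_2)$ is a nonzero rational function of $(y_1,y_2)$. It is nonzero on a dense set of real pairs, and Theorem 4 gives transparency. We prove the converse in three steps.

*Step 1: the high-energy limit.* Fix a real $\omega$ with $|\omega|>1$. Choose pairs from the dense set with $k_1,k_2\to\infty$ and $s=k_1-k_2\to\omega$. Then $\Omega\to\omega$ as well.

The Volterra equations for the Jost solutions give $\mu_k\to1$ uniformly as $k\to\infty$. Since $L$ is reflectionless, they also give $|\mu_k(x)-\mu_k(\pm\infty)|\le Ce^{-|x|}$ for $\pm x>0$, uniformly in $k\ge1$.

Equation (13) forces the limits of $e^{-isx}\chi$ to be
$$c_\pm=-\frac{g_\pm\,\mu_{k_1}(\pm\infty)\,\mu_{k_2}^*(\pm\infty)}{1+s^2-\Omega^2},$$
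and these tend to $-g_\pm$.

Let $\theta$ be a smooth step function, equal to $0$ for $x<-1$ and to $1$ for $x>1$. The function
$$\chi-e^{isx}\bigl(c_+\theta+c_-(1-\theta)\bigr)$$
tends to zero at both ends, as does its derivative. Its image under $L-\Omega^2$ is $O(e^{-|x|})$, uniformly along the sequence. By Green's identity, this image integrates to zero against every solution of $Ly=\Omega^2y$.

Define
$$L_\omega=L-2i\omega\partial_x,\qquad h^0=g_+\theta+g_-(1-\theta),\qquad\rho_\omega=g-L_\omega h^0 .$$
Dominated convergence now yields
$$\int e^{i\omega x}\rho_\omega(x)\,y(x)\,dx=0\qquad\text{whenever }Ly=\omega^2y,\ \ \omega\in\mathbb R,\ |\omega|>1.\tag{14}$$

*Step 2: the response is rational in $\omega$.* Let $k=\sqrt{\omega^2-1}$ with $\operatorname{Im}k>0$. The kernel of $(L-\omega^2)^{-1}$ is
$$\mathcal G(x,x')=-\frac{T(k)}{2ik}\,f_+(\max(x,x'))\,f_-(\min(x,x')).$$
Set
$$h(x,\omega)=h^0(x)+\int\mathcal G(x,x')\,e^{i\omega(x'-x)}\rho_\omega(x')\,dx' ,$$
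so that $L_\omega h=g$.

We have $\operatorname{Im}k\ge|\operatorname{Im}\omega|$ and $|\rho_\omega(x)|\le C(1+|\omega|)e^{-|x|}$. For fixed $x$, the function $h$ is therefore meromorphic off the real rays $|\omega|\ge1$, with
$$|h-h^0|\le C_x(1+|\omega|)\,|T(k)/k|.\tag{15}$$

The jump of $\mathcal G$ across these rays is a bounded solution of $Ly=\omega^2y$ in $x'$. By (14), $h$ has no jump. By (15), the singularities at $\omega=\pm1$ are removable, and $h$ is bounded as $\omega\to\infty$. Hence $h$ is rational in $\omega$.

Its poles come from the eigenvalues of $L$. An internal mode $e_j$, with eigenvalue $\omega_j^2\in(0,1)$, gives at most simple poles at $\pm\omega_j$, with residues proportional to $e^{\mp i\omega_jx}e_j(x)$.

The ground state $H'$ could give a double pole at $\omega=0$. Its coefficient is proportional to
$$\int H'\rho_0\,dx=\int H'g\,dx=W''(\phi_+)-W''(\phi_-)=0.$$
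This pole is thus at most simple, with residue proportional to $H'$. Consequently, $h=h_\infty+h_1/\omega+O(\omega^{-2})$, where
$$h_1=cH'+\sum_{j,\pm}c_j^\pm e^{\mp i\omega_jx}e_j .$$

*Step 3: identification of $W$.* Expand $L_\omega h=g$ at large $\omega$. The leading order shows that $h_\infty$ is a constant $\alpha$. The next order gives
$$g=\alpha W''(H)-2i\,h_1'.\tag{16}$$

Since $h_1'\to0$ as $x\to+\infty$, equation (16) implies $h_1'=O(e^{-x})$. An internal mode decays only as $e^{-\kappa_jx}$, with $\kappa_j=\sqrt{1-\omega_j^2}<1$. The slowest mode present in $h_1$ would violate this bound, so all $c_j^\pm$ vanish.

Using $H''=W'(H)$ and taking real parts in (16), we obtain
$$W'''=\alpha W''+\gamma W'\quad\text{on }[\phi_-,\phi_+],$$
with real constants $\alpha,\gamma$. This is the type of condition that appears in the Zhiber–Shabat classification [14]. Here it has been derived from scattering, with no symmetry assumed.

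Integration gives $W''=\alpha W'+\gamma W+1$. Multiplying by $W'$ and integrating from $\phi_-$ to $\phi_+$ gives $\alpha\int W'^2d\phi=0$, so $\alpha=0$. The solution of $W''=\gamma W+1$ with $W(\phi_-)=W'(\phi_-)=0$ first returns to zero at $\phi_+$ only if $\gamma=-\beta^2$. This is the stated potential. ∎

## Summary and outlook

One stationary higher symmetry that separates the channels makes a stationary soliton of a normal equation reflectionless. A regular hierarchy does the same for all its multi-solitons, with a factorized transmission amplitude and a differential intertwiner. This proves the conjecture of [2] for these classes, while equation (12) disproves it in unrestricted form.

The same symmetries suppress radiation at every nonresonant order. For Klein–Gordon kinks, transparency through second order already forces the sine-Gordon potential. It thus distinguishes integrability where linear transparency does not.

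Some cases remain outside these results. Theorem 2 does not cover relativistic multi-solitons, or hierarchies with degenerate polarizations such as vector NLS. Theorem 4 is formal and excludes resonant terms, including those responsible for nonlinear frequency shifts. Treating these terms would be the next step toward a general theorem for waves of finite amplitude.
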